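# Sharp rates of chaos on the Boltzmann sphere, and almost optimal propagation of entropic chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact order at which a tensor product conditioned to the Boltzmann sphere becomes chaotic. With six moments the order is $1/N$, rather than the known $N^{-1/2}$, and the sixth moment is necessary for this rate. We also answer Open Problem 11 of Carlen, Carvalho, Le Roux, Loss and Villani. Finally, for Maxwell molecules and smooth data, we prove that Kac's process propagates entropic chaos at rate $N^{-1+\varepsilon}$, uniformly in time and without angular cutoff. The exponent $1$ is optimal.

## 1. Introduction

### Setting

Let $\gamma$ be the standard Gaussian density on $\mathbb R^d$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. We write $H(\cdot|\cdot)$ for relative entropy, $\operatorname{Ent}g=\int g\log g$, $I(g)=\int|\nabla g|^2/g$, and $W_p$ for the Wasserstein distances. A probability density $f$ is *normalized* if $\int vf=0$ and $\int|v|^2f=d$.

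Let $\gamma^N$ be the uniform probability on the Boltzmann sphere
$$\mathcal S^N=\Big\{V\in(\mathbb R^d)^N:\ \sum v_i=0,\ \sum|v_i|^2=dN\Big\}.$$
The conditioned tensor product is
$$F^N=[f^{\otimes N}]=Z_N(f)^{-1}f^{\otimes N}\gamma^N,\qquad Z_N(f)=\int f^{\otimes N}d\gamma^N .$$
All $N$-particle laws are symmetric, and a subscript $\ell$ denotes the $\ell$-particle marginal. A sequence $G^N$ on $\mathcal S^N$ is *entropically $f$-chaotic* if $G^N_\ell\rightharpoonup f^{\otimes\ell}$ for every $\ell$ and $\frac1NH(G^N|\gamma^N)\to H(f|\gamma)<\infty$.

For the dynamics let $d\ge2$, and let $d\sigma$ be the uniform probability on $\mathbb S^{d-1}$. Put
$$n=\frac{v-w}{|v-w|},\qquad \cos\theta=\sigma\cdot n,\qquad v',w'=\frac{v+w}2\pm\frac{|v-w|}2\sigma,$$
$$A\Psi(v,w)=\int b(\cos\theta)\,[\Psi(v',w')-\Psi(v,w)]\,d\sigma .$$
We assume $b\ge0$ and
$$0<\lambda:=\int b\,|\sigma-n|^2d\sigma<\infty. \tag{1.1}$$
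Kac's process has generator $\frac1N\sum_{i<j}A_{ij}$, where $A_{ij}$ acts on $(v_i,v_j)$. The Boltzmann equation is
$$\tfrac d{dt}\langle f_t,\phi\rangle=\tfrac12\langle f_t^{\otimes2},A\Phi\rangle,\qquad \Phi(v,w):=\phi(v)+\phi(w).$$
As usual, for unbounded $b$ both evolutions are the limits of those with kernels $b\wedge j$ as $j\to\infty$ [TV, MM].

### Previous results

**Conditioned products.** For $f\in L^p$, $p>1$, with six moments, Carrapatoso [Ca] proved that $W_1(F^N_\ell,f^{\otimes\ell})$ and $|\frac1NH(F^N|\gamma^N)-H(f|\gamma)|$ are $O(N^{-1/2})$. This extended results on Kac's sphere [CCLLV, HM]. On Kac's sphere, Cortez and Tossounian [CT] later obtained a polynomial entropic rate with $4+\varepsilon$ moments, and [CE] gives qualitative results for certain heavier tails. For conditioning on a scalar sum, Diaconis and Freedman [DF] obtained order $\ell/N$ in total variation. They use four moments of the summand, which corresponds here to eight moments of $f$.

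**Entropy of marginals.** Open Problem 11 of [CCLLV] asks whether $\frac1NH(G^N|F^N)\to0$ implies $H(G^N_\ell|f^{\otimes\ell})\to0$. It also asks for a large, recognizable class of sequences with the latter property. Carrapatoso [Ca] gave a partial answer to the second question, assuming Fisher information and moment bounds on $G^N$, with $f$ bounded and bounded below by a Gaussian.

**Propagation.** Qualitative propagation of entropic chaos is proved in [MM]; see also [BBO]. For Maxwell molecules, [Ca] gives the uniform-in-time rate $N^{-a}$ for every $a<48/((7d+6)^2(5d+24))$. In dimension three, Cortez and Fontbona [CF] obtained almost $N^{-1/3}$ in $W_2^2$. Inserted into the HWI argument of [Ca], this can give at best $N^{-1/6}$. For the Landau equation with Maxwell molecules and regular data, Feng, Liu and Wang [FLW] recently obtained $N^{-1/2+\varepsilon}$ for the normalized relative entropy, uniformly in time.

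### New results

Set
$$Y(v)=(v,|v|^2-d),\qquad \Gamma=\int Y\otimes Y\,f,\qquad r_N=\int\langle v\rangle^2\min\Big(\frac{\langle v\rangle^4}N,1\Big)f(v)\,dv .$$

**Theorem A.** *Let $d\ge1$ and let $f\in L^p(\mathbb R^d)$, $p>1$, be normalized with finite fourth moment. The following hold for large $N$.*

*(i) For each fixed $\ell$,*
$$c\,r_N\le W_1(F^N_\ell,f^{\otimes\ell})\le\int(1+|V|^2)\,|F^N_\ell-f^{\otimes\ell}|\le C_\ell\, r_N .$$
*Uniformly in $\ell\le N/2$, we have $\|F^N_\ell-f^{\otimes\ell}\|_{L^1}\le C(\ell/N+\sqrt\ell\,r_N)$.*

*(ii) $\big|\frac1NH(F^N|\gamma^N)-H(f|\gamma)\big|\le Cr_N$.*

*(iii) If $f$ has six moments, then*
$$H(F^N|\gamma^N)-NH(f|\gamma)\longrightarrow\frac12\log\frac{\det\Gamma}{2d}+\int Pf\log f .$$
*Here $P$ is $-\frac12\Gamma^{-1}Y\cdot Y$ plus the unique affine function of $Y$ for which $\int Pf=0$ and $\int PYf=0$.*

Since $Nr_N\uparrow\int\langle v\rangle^6f$, the $W_1$ rate is $O(1/N)$ if and only if the sixth moment is finite. Four moments already give $r_N=o(N^{-1/2})$, and $k\in[4,6]$ moments give $O(N^{-(k-2)/4})$.

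**Theorem B.** *(i) For $f$ as in Theorem A there are $C,n_0$ such that, for every symmetric $G^N$ on $\mathcal S^N$ and all $1\le\ell\le m\le N-n_0$,*
$$\frac1\ell H(G^N_\ell|f^{\otimes\ell})\le\frac1m\Big(H(G^N|F^N)+\frac{d+1}2\log\frac N{N-m}+C\Big).$$
*In particular, $\frac1NH(G^N|F^N)\to0$ implies $H(G^N_\ell|f^{\otimes\ell})\to0$.*

*(ii) Let $f$ be any normalized density with $f\ge ce^{-a|v|^2}$ for some $a,c>0$. Every entropically $f$-chaotic sequence satisfies $H(G^N_\ell|f^{\otimes\ell})\to0$ for all $\ell$.*

*Both statements also hold on Kac's sphere, with $d+1$ replaced by $1$.*

Call a normalized density $f_0$ *regular* if all its moments are finite and $f_0=e^{-U}$, where $U$ is smooth and each derivative of $U$ has at most polynomial growth.

**Theorem C.** *Assume (1.1) and*
$$b(x)+b(-x)\ge2b_0>0\quad\text{for a.e. }x\in[-1,1]. \tag{1.2}$$
*Let $f_0$ be regular, let $f_t$ solve the Boltzmann equation, and let $G^N_t$ be the law of Kac's process started from $[f_0^{\otimes N}]$. Then for every $\varepsilon>0$,*
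$$\sup_{t\ge0}\Big|\frac1NH(G^N_t|\gamma^N)-H(f_t|\gamma)\Big|\le C_\varepsilon N^{-1+\varepsilon}.$$
*Without (1.2), the bound holds with $N^{-1/2+\varepsilon}$. Both bounds also hold for the process started from $f_0^{\otimes N}$, with $\gamma^{\otimes N}$ in place of $\gamma^N$.*

Condition (1.2) holds for constant kernels and for true Maxwell molecules. More generally, it holds whenever $b\sin^{d-2}\theta\asymp\theta^{-1-\nu}$ on $(0,\pi/2]$ with $0<\nu<2$.

The exponent $1$ cannot be improved, even at $t=0$ (Remark 2). Theorem C assumes more of $f_0$ than [Ca], which needs six moments and finite Fisher information. We do not know whether the factor $N^\varepsilon$ can be removed.

### Method

In Theorem A, the conservation laws replace an Edgeworth expansion. Theorem B uses superadditivity of entropy, as in Csiszár's work on Gibbs conditioning [Cs].

For Theorem C, we write $f_0$, up to a very small error, as a Gaussian convolution. This is the reverse heat flow idea from random matrix theory [EPRSY]. The dynamics preserves that structure. A permanent estimate following Han and Niles-Weed [HN] then bounds the $N$-particle entropy by the fluctuations of the smoothed empirical measure. We study these through the linearized flow, in the spirit of [MM, No]. The key estimate is Proposition 7: the variance at a point is controlled by the density at that point.

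## 2. Proofs of Theorems A and B

In this section $\mathbb E$ refers to independent variables $v_i$ of law $f$, and $S_n=\sum_{i\le n}Y(v_i)$. We have $\mathbb EY=0$ and $|Y|\asymp\langle v\rangle^2$. The matrix $\Gamma$ is invertible because $f$ is a density.

For $n\ge3$, the coarea formula gives a version $p_n(y)$ of the density of $S_n$, as an integral of $f^{\otimes n}$ over the sphere $\{S_n=y\}$. Fubini's theorem on these spheres gives $p_{n+\ell}(y)=\mathbb E\,p_n(y-S_\ell)$ for every $y$, and
$$F^N_\ell=\theta_\ell f^{\otimes\ell},\qquad \theta_\ell=\frac{p_{N-\ell}(-S_\ell)}{p_N(0)}. \tag{2.1}$$
Let $q_n(x)=n^{(d+1)/2}p_n(\sqrt n\,x)$, and let $q_\infty$ be the centered Gaussian density of covariance $\Gamma$.

**Lemma 1.** *For large $n$, $q_n=\tilde q_n+O(e^{-cn})$ uniformly, where $\tilde q_n\to q_\infty$ uniformly together with all derivatives.*

*Proof.* We may assume $p\le2$. The characteristic function of $Y$ is, up to a phase,
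$$\varphi(\xi,s)=\int e^{i\xi\cdot v+is|v|^2}f(v)\,dv.$$
The map $f\mapsto\varphi$ is bounded from $L^1$ to $L^\infty$. By Strichartz's theorem [St] it is bounded from $L^2(\mathbb R^d)$ to $L^{2(d+2)/d}(\mathbb R^{d+1})$. By interpolation, the characteristic function, which we now call $\varphi$, lies in $L^r$ for some finite $r$.

Thus $p_n\in L^2$ for large $n$. Since $p_{n+\ell}=p_n*p_\ell$ everywhere, $p_n$ is continuous for large $n$, and Fourier inversion holds at every point.

The function $\varphi$ is uniformly continuous and in $L^r$, so it vanishes at infinity. Also $|\varphi(\zeta)|<1$ for $\zeta\neq0$, since $\zeta\cdot Y$ has no atoms. Choose $\delta$ such that $|\varphi(\zeta)|\le e^{-c|\zeta|^2}$ for $|\zeta|\le\delta$, and set
$$\tilde q_n(x)=(2\pi)^{-d-1}\int_{|\zeta|\le\delta\sqrt n}e^{-i\zeta\cdot x}\varphi(\zeta/\sqrt n)^n\,d\zeta .$$
The omitted integral is exponentially small, and dominated convergence gives the rest. ∎

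### Proof of Theorem A

Put
$$T_n(y)=q_n(-y/\sqrt n)-q_n(0),\qquad a_n=\nabla\tilde q_n(0)/\sqrt n,\qquad w_n(y)=\min(|y|^2/n,1).$$
Lemma 1 and Taylor's formula give
$$|T_n(y)+a_n\cdot y\,\mathbf 1_{|y|\le\sqrt n}|\le Cw_n(y)+Ce^{-cn}, \tag{2.2}$$
$$T_n(y)\le|a_n||y|-c\,w_n(y)+Ce^{-cn}, \tag{2.3}$$
$$T_n(y)=-a_n\cdot y-\frac{q_\infty(0)}{2n}\Gamma^{-1}y\cdot y+o(1/n)\quad\text{locally uniformly.} \tag{2.4}$$
For (2.3), note that $\tilde q_n$ is uniformly concave on a fixed neighborhood of $0$, and is at most $\tilde q_n(0)-c$ outside it.

**Upper bounds.** Since $\sum Y(v_i)=0$ on $\mathcal S^{n+1}$, symmetry gives $\int YF_1^{n+1}=0$. By (2.1),
$$\mathbb E[Y\,T_n(Y)]=0. \tag{2.5}$$
Inserting (2.2) gives $|\mathbb E[Y\otimes Y\,\mathbf 1_{|Y|\le\sqrt n}]\,a_n|\le Cr_n$. The matrix tends to $\Gamma$, so $|a_n|\le Cr_n$.

Let $\ell\le N/2$ and $n=N-\ell$. By (2.1),
$$\theta_\ell-1=\frac{T_n(S_\ell)-\mathbb ET_n(S_\ell)}{(n/N)^{(d+1)/2}\,q_N(0)}. \tag{2.6}$$
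The denominator is bounded below, and (2.2) gives $\mathbb E|T_n(S_\ell)|\le C(\sqrt\ell\,r_N+\ell/N)$. This proves the $L^1$ bound. For fixed $\ell$ we also get
$$|\theta_\ell-1|\le C_\ell\sum_{i\le\ell}e_N(v_i),\qquad e_N(v)=r_N\langle v\rangle^2+\min(\langle v\rangle^4/N,1). \tag{2.7}$$
Since $\int\langle v\rangle^2e_Nf\le Cr_N$, the upper bounds in (i) follow.

**Lower bound.** It suffices to take $\ell=1$ and $n=N-1$. By (2.4) and (2.6), $\theta_1-1=P_N+o(1/N)$ locally uniformly, where $P_N$ is a linear combination of $1$, the components of $Y$, and $\Gamma^{-1}Y\cdot Y$. These polynomials are linearly independent. Hence $\|P_N\|\ge c(|a_n|+1/N)$ for any fixed norm on their span.

Fix $0\le\chi\in C_c^\infty$ with $\int\chi f>0$, and use the norm $\|P\|^2=\int\chi P^2f$. The functions $\chi P_N/\|P_N\|$ are uniformly bounded and Lipschitz. Testing against them gives
$$W_1(F_1^N,f)\ge c\|P_N\|-o(1/N)\ge c'(|a_n|+1/N).$$
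The last component of (2.5), together with (2.2), gives
$$\mathbb E[\langle v\rangle^2T_n(Y)]=(d+1)\,\mathbb ET_n(Y)\ge-C(|a_n|+1/n).$$
By (2.3), the left side is at most $C|a_n|-cr_n+Ce^{-cn}$. Thus $r_N\le C(|a_n|+1/N)$, which completes (i).

**Entropy.** The ratio $Z_N(f)/Z_N(\gamma)$ equals the ratio of the corresponding values $p_N(0)$. By Lemma 1 it tends to $(2d/\det\Gamma)^{1/2}$. Since $F^N_1$ and $f$ have the same energy,
$$H(F^N|\gamma^N)-NH(f|\gamma)=N\int(\theta_1-1)f\log f+\frac12\log\frac{\det\Gamma}{2d}+o(1). \tag{2.8}$$
Splitting according to whether $|\log f|\le\langle v\rangle^2$ gives
$$f|\log f|\le\langle v\rangle^2f+C(1+f^p)e^{-c|v|^2}.$$
Together with (2.7), this proves (ii).

With six moments, $N|\theta_1-1|\le C\langle v\rangle^4$. By (2.4), every subsequence of $N(\theta_1-1)$ has a further subsequence converging pointwise to $-\frac12\Gamma^{-1}Y\cdot Y$ plus an affine function of $Y$. The identities $\int(\theta_1-1)f=0$ and $\int(\theta_1-1)Yf=0$ pass to the limit, so the limit is $P$. Dominated convergence in (2.8) proves (iii). ∎

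**Remark 2 (optimality).** Let $d\ge2$ and let $f$ be the centered Gaussian with covariance $\operatorname{diag}(s_1,\dots,s_d)$, where $\sum s_a=d$. This density is regular, and $\det\Gamma=2(\sum s_a^2)\prod s_a$.

With $v_a=\sqrt{s_a}z_a$, we have $\Gamma^{-1}Y\cdot Y\le C_d\langle z\rangle^4$ and $\log f=\text{const}-|z|^2/2$. The function $P$ is an orthogonal projection of $-\frac12\Gamma^{-1}Y\cdot Y$ in $L^2(f)$ and has mean zero. Hence $|\int Pf\log f|\le C_d$. The limit in (iii) is therefore nonzero when $s_1$ is small.

### Proof of Theorem B

(i) By (2.1) and Lemma 1, $\theta_m\le C(N/(N-m))^{(d+1)/2}$. Relative entropy decreases under taking marginals, so
$$H(G^N_m|f^{\otimes m})\le H(G^N|F^N)+\log\|\theta_m\|_\infty .$$
By the chain rule, symmetry and convexity, the increments of $\ell\mapsto H(G^N_\ell|f^{\otimes\ell})$ are nondecreasing. Thus $H(G^N_\ell|f^{\otimes\ell})/\ell$ is nondecreasing (Han's inequality), and (i) follows.

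(ii) Apply (i) to $\gamma$, for which $[\gamma^{\otimes N}]=\gamma^N$, with $m=N-n_0$. This gives
$$\limsup_N H(G^N_\ell|\gamma^{\otimes\ell})\le\ell H(f|\gamma).$$
In particular $G_1^N$ is uniformly integrable, so it converges to $f$ weakly in $L^1$.

For large $C$, the function $\psi=\log(f/\gamma)+C\langle v\rangle^2$ is nonnegative. Truncating $\psi$ gives $\liminf\int\psi G_1^N\ge\int\psi f$. The energies agree, so $\liminf\int G_1^N\log(f/\gamma)\ge H(f|\gamma)$. The result follows from
$$H(G^N_\ell|f^{\otimes\ell})=H(G^N_\ell|\gamma^{\otimes\ell})-\ell\int G_1^N\log(f/\gamma).$$

On Kac's sphere take $Y=v^2-1$. The proof needs only $\|p_n\|_\infty\le Cn^{-1/2}$ and $p_n(0)\ge cn^{-1/2}$. These follow from the local limit theorem of [CCLLV, Theorem 4]. ∎

## 3. Preliminaries for Theorem C

### Reductions and conventions

On symmetric laws, both evolutions depend only on $b(x)+b(-x)$. Under (1.2) we replace $b$ by $b_0+(b(x)+b(-x)-2b_0)\mathbf 1_{x>0}$. This preserves (1.1) and gives $b\ge b_0$. Set
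$$\kappa=N^{-1}\ \text{ under (1.2)},\qquad \kappa=N^{-1/2}\ \text{ otherwise.}$$

Until the last step of Section 7, $b$ is bounded. Constants depend on $b$ only through $b_0$, an upper bound for $\lambda$, and a lower bound for $\lambda'=\int b\sin^2\theta\,d\sigma$. They are therefore uniform over the truncations $b\wedge j$.

Fix a small $\beta>0$ and put
$$L=N^\beta,\qquad\tau=1/L.$$
We use the following conventions.

- $X\lesssim X'$ means $X\le CL^cX'$. The exponent $c$ is independent of $\beta$ and of any moment order $p$. The constant $C$ may depend on both. Neither depends on $N$ or on times in $[0,L]$.
- A quantity is *negligible* if it is $O(N^{-k})$ for every $k$.
- A family of smooth functions is *tame* if $|\nabla^j\Psi(z)|\le C_j(L\langle z\rangle)^{c(j+1)}$ for all $j\ge0$, with $c$ independent of $j$ and $\beta$.
- $\|\cdot\|_p$ is the $L^p$ norm of a random variable.

Only finitely many exponents $c$ occur. We take $\beta$ small compared with their reciprocals, and $N$ large.

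### The collision operator

Since $\int b\,(\sigma-n)\,d\sigma=-\frac\lambda2n$, Taylor's formula gives
$$\Big|\int b\,[\psi(\sigma)-\psi(n)]\,d\sigma\Big|\le\frac\lambda2\sup_{|x|\le1}\big(|\nabla\psi|+|\nabla^2\psi|\big). \tag{3.1}$$
Differentiating in $\sigma$ gives
$$|\Phi(v',w')-\Phi(v,w)|\le\tfrac12\|\nabla^2\phi\|_\infty|v-w|^2|\sigma-n|. \tag{3.2}$$

Use the orthogonal coordinates $x=(v+w)/\sqrt2$ and $rn=(v-w)/\sqrt2$. The operator $A$ acts on $n$ alone and commutes with rotations. It is symmetric for Lebesgue measure. It acts by scalars on spherical harmonics, so it preserves homogeneous polynomials of each degree. We write
$$\Pi\Psi(v,w)=\int\Psi(v',w')\,d\sigma$$
for the average over $n$.

Bobylev's identity [Bo] states that
$$A_ze^{iz\cdot\zeta}=A_\zeta e^{iz\cdot\zeta},\qquad z,\zeta\in\mathbb R^{2d}. \tag{3.3}$$
So $A$ commutes with the Fourier transform. Collisions preserve $|\zeta|$, so $A$ also commutes with isotropic Gaussian convolution. Let $\gamma_\tau$ be the centered Gaussian density of covariance $\tau\,\mathrm{Id}$. Then the Boltzmann flow commutes with convolution by $\gamma_\tau$, and the Kac flow commutes with convolution by $\gamma_\tau^{\otimes N}$.

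**Lemma 3.** *If all one-particle moments are bounded uniformly in $N$ at time $0$, they are bounded uniformly in $N$ and $t$. This holds both for Kac's process and for the Boltzmann equation.*

*Proof.* Take $\phi=|v|^{2q}$ with $q\ge2$ an integer. Then $A\Phi$ is a homogeneous polynomial of degree $2q$, with coefficients bounded by (3.1). Moreover,
$$A\Phi(v,0)=-|v|^{2q}\int b\,\big(1-\cos^{2q}\tfrac\theta2-\sin^{2q}\tfrac\theta2\big)d\sigma\le-\tfrac{\lambda'}2|v|^{2q}.$$
Hence $A\Phi\le-\frac{\lambda'}2\Phi+C(|v|^{2q-1}|w|+|v||w|^{2q-1})$. For a probability $\mu$ with moments $m_k$, the Hölder and Young inequalities give
$$\tfrac12\langle\mu^{\otimes2},A\Phi\rangle\le-\tfrac{\lambda'}4m_{2q}+Cm_2^q.$$
Apply this to the solution or to the empirical measure. In both cases $m_2$ is conserved. ∎

In particular, integrals of polynomially bounded functions over $\{|v|>L\}$ are negligible.

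**Lemma 4.** *If $\Psi$ is tame, so is $A\Psi$.*

*Proof.* Let $\chi$ be a smooth cutoff equal to $1$ on the ball $B_2$, and put $\chi_r=\chi(\cdot/r)$. On $B_{2r}$ we have $A\Psi=A(\chi_r\Psi)$. Write $\chi_r\Psi=\int e^{iz\cdot\zeta}a(\zeta)d\zeta$. By (3.3),
$$\partial^\alpha A\Psi(z)=\int A_\zeta\big[(i\zeta)^\alpha e^{iz\cdot\zeta}\big]\,a(\zeta)\,d\zeta.$$
By (3.1), this is at most
$$C\langle z\rangle^2\int\langle\zeta\rangle^{|\alpha|+2}|a|\le C\langle z\rangle^2r^{2d}\|\chi_r\Psi\|_{C^{|\alpha|+2d+3}}.$$
Take $r=\langle z\rangle$. ∎

### Classical facts

We use four known facts.

- **(F1)** The $W_2$ distance between two Boltzmann solutions is nonincreasing [Ta, MM].
- **(F2)** $I(f_t)$ is nonincreasing [Vi].
- **(F3)** $\operatorname{Ent}f-\operatorname{Ent}g\le W_2(f,g)\sqrt{I(f)}$ [OV].
- **(F4)** For normalized $f_0$ with four moments, $W_2(f_t,\gamma)\le Ce^{-ct}$ [GTW].

The constants in (F4) are uniform over truncations. To see this, let $d_s(f,g)=\sup|\hat f-\hat g|/|\xi|^s$. Along solutions $d_2$ is nonincreasing, while $d_3$ and $\operatorname{Cov}f_t-\mathrm{Id}$ decay at rates at least $c\lambda'$. Compare $f_{2t}$ with the solution, at time $t$, issued from the centered Gaussian of covariance $\operatorname{Cov}f_t$. This gives $|\hat f_{2t}-\hat\gamma|\le Ce^{-ct}(|\xi|^2+|\xi|^3)$, and bounded fourth moments turn this into (F4).

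## 4. Fluctuations of the empirical measure

Let $\mu_t$ be the empirical measure of a Kac process. Let $h_t$ be a Boltzmann solution with a density, possibly depending on $N$, and put $\nu_t=\mu_t-h_t$.

Call the pair *well prepared* if all initial one-particle moments of both are bounded uniformly in $N$, and
$$\|\langle\nu_0,\psi\rangle\|_p\le C_pN^{-1/2}\quad(p\ge2),\qquad|\mathbb E\langle\nu_0,\psi\rangle|\le C/N \tag{4.1}$$
whenever $|\nabla\psi(0)|+\|\nabla^2\psi\|_\infty\le1$. We assume this throughout the section. We write $e_\xi(v)=e^{i\xi\cdot v}$ and $\hat\nu(\xi)=\langle\nu,e_\xi\rangle$.

Fix $t\le L$ and $1\le R\lesssim1$. Let $\phi=\int e_\xi\,m(d\xi)$ be real, where $m$ is a complex measure on the closed ball $B_R$ of total variation $\lesssim1$. For $s\le t$, solve
$$\partial_s\phi_s=-\mathcal L_s\phi_s,\qquad\phi_t=\phi,\qquad\mathcal L_s\phi(v)=\int A\Phi(v,w)h_s(w)\,dw.$$
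Put
$$J(s)=\int|\nabla\phi_s|^2h_s,\qquad J^+(s)=\iint|\nabla\phi_s(v)|^2\,\Pi h_s^{\otimes2}.$$

**Lemma 5.** *We have $\phi_s=\int e_\xi\,m_s(d\xi)$, with $m_s$ supported in $B_R$ and $\int|\xi|^2|m_s|\le\int|\xi|^2|m|$. The function $J$ is nondecreasing. Consequently $|\nabla\phi_s(0)|+\|\nabla^2\phi_s\|_\infty\lesssim1$, and $\phi_s-\phi_s(0)$ is tame. If $b\ge b_0$, then*
$$\int_0^tJ^+(s)\,ds\le(2/b_0+2t)J(t). \tag{4.2}$$

*Proof.* Let $\Lambda=\int b\,d\sigma$ and $\xi^\pm=(\xi\pm|\xi|\sigma)/2$. By (3.3),
$$\mathcal L_se_\xi=\int b\big(\tfrac{\xi\cdot\sigma}{|\xi|}\big)\big[\hat h_s(\xi^-)e_{\xi^+}+\hat h_s(\xi^+)e_{\xi^-}\big]d\sigma-\Lambda e_\xi-\Lambda\hat h_s(\xi).$$
This defines a bounded linear differential equation for measures on $B_R$. Since $|\xi^+|^2+|\xi^-|^2=|\xi|^2$, the integral term has norm at most $\Lambda$ for the seminorm $\int|\xi|^2|m|$. The constant term has seminorm zero. Duhamel's formula with the damping $-\Lambda$, followed by Gronwall's lemma, proves the first claim.

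Next we use vector fields that commute with $A$, as in [GS]. Let
$$\mathbf D=\big(\nabla_x,\ \partial_r,\ (r^{-1}\Omega_{ij})_{i<j}\big),$$
where $\Omega_{ij}$ are the generators of rotations of $n$. Then $\mathbf DA=A\mathbf D$ and $\mathbf D\Psi\cdot\mathbf D\Psi'=\nabla\Psi\cdot\nabla\Psi'$. Hence
$$\begin{aligned}J'(s)&=\tfrac12\big\langle h_s^{\otimes2},\,A|\nabla\Phi_s|^2-2\nabla\Phi_s\cdot\nabla A\Phi_s\big\rangle\\&=\tfrac12\Big\langle h_s^{\otimes2},\int b\,|\mathbf D\Phi_s(v',w')-\mathbf D\Phi_s(v,w)|^2d\sigma\Big\rangle\ge0 .\end{aligned}$$
For $j\ge2$, the first claim gives $\|\nabla^j\phi_s\|_\infty\le R^{j-2}\int|\xi|^2|m|$. Together with $J(s)\le\|\nabla\phi\|_\infty^2$, this bounds $\nabla\phi_s(0)$.

If $b\ge b_0$, the inequality $|a-a'|^2\ge\frac12|a|^2-|a'|^2$ gives $J'\ge\frac{b_0}2J^+-b_0J$. Integration proves (4.2). ∎

Since $A\Phi(v,v)=0$, the Kac generator applied to $\langle\mu,\phi\rangle$ is exactly $\frac12\langle\mu^{\otimes2},A\Phi\rangle$. Dynkin's formula therefore gives
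$$\langle\nu_t,\phi\rangle=\langle\nu_0,\phi_0\rangle+M_t+\mathcal R_t,\qquad\mathcal R_t=\frac12\int_0^t\langle\nu_s^{\otimes2},A\Phi_s\rangle\,ds. \tag{4.3}$$
Here $M$ is a martingale with predictable bracket
$$\langle M\rangle_t=\frac1{2N}\int_0^t\langle\mu_s^{\otimes2},\Theta_s\rangle\,ds,$$
where
$$\Theta_s=\int b\,[\Phi_s(v',w')-\Phi_s(v,w)]^2d\sigma=A(\Phi_s^2)-2\Phi_sA\Phi_s .$$
The Burkholder–Rosenthal inequality bounds $\mathbb E|M_t|^p$ by $C_p(\mathbb E\langle M\rangle_t^{p/2}+\mathbb E\sum|\Delta M|^p)$. By (3.2) and Lemma 3, this is at most $C_p\sup_s\|\nabla^2\phi_s\|_\infty^p\,((t/N)^{p/2}+tN^{1-p})$. Thus
$$\|\langle\nu_0,\phi_0\rangle+M_t\|_p\lesssim N^{-1/2}. \tag{4.4}$$

Let $\delta_s=\|\hat\nu_s\|_{C^2(B_R)}$ and $Q(t)=\int_0^t\delta_s^2ds$. Since $\hat\nu_s(0)=0$, identity (3.3) gives
$$\tfrac12\langle\nu_s^{\otimes2},A(e_\xi(v)+e_\xi(w))\rangle=\int b\,\hat\nu_s(\xi^+)\hat\nu_s(\xi^-)\,d\sigma .$$
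By Taylor's formula,
$$\hat\nu_s(\xi^+)\hat\nu_s(\xi^-)=\hat\nu_s(\xi)\nabla\hat\nu_s(0)\cdot\xi^-+O(\delta_s^2|\xi^-|^2).$$
We have $\int b\,\xi^-d\sigma=\lambda\xi/4$, $\int b|\xi^-|^2d\sigma=\lambda|\xi|^2/4$, and $|\hat\nu_s(\xi)|\le\delta_s|\xi|$. So the integral is $O(\delta_s^2|\xi|^2)$, and Lemma 5 gives
$$|\mathcal R_t|\lesssim Q(t). \tag{4.5}$$

**Proposition 6.** *For $t\le L$ and $p\ge2$, we have $\|\delta_t\|_p\lesssim N^{-1/2}$. For every tame $\Psi$ on $\mathbb R^{2d}$,*
$$\big|\mathbb E\langle\mu_t^{\otimes2}-h_t^{\otimes2},\Psi\rangle\big|\lesssim1/N. \tag{4.6}$$

*Proof.* Each point of $B_R$ lies in a closed ball of radius $1/L$ contained in $B_R$. On such a ball, Taylor's formula and the equivalence of norms on polynomials give
$$\delta_t\le C_j\big(L^{2+d/2}\|\hat\nu_t\|_{L^2(B_R)}+L^{2-j}\langle\mu_t+h_t,\langle v\rangle^j\rangle\big).$$
Choose $j$ with $L^{2-j}\le1/N$. Apply (4.3)–(4.5) to the real and imaginary parts of $e_\xi$, and integrate in $\xi$. We obtain
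$$\delta_t\le\alpha_t+KQ(t),\qquad K\lesssim1,\qquad\alpha_t>0,\qquad\|\alpha_t\|_p\lesssim N^{-1/2}.$$

Let $\mathcal A=\int_0^L\alpha_t^2dt$, so that $\|\mathcal A\|_p\lesssim1/N$. Then
$$Q(t)\le2\mathcal A+2K^2L\,Q(t)^2.$$
On the event $16K^2L\mathcal A<1$, the continuous function $Q$ cannot reach $4\mathcal A$, so $\delta_t\le\alpha_t+4K\mathcal A$. The complementary event has negligible probability by Markov's inequality. On it we use $\delta_t\le C\langle\mu_t+h_t,\langle v\rangle^2\rangle$. This proves the first claim.

Taking expectations in (4.3) and using (4.1), we now get $|\mathbb E\hat\nu_t(\xi)|\lesssim1/N$ on $B_R$. Therefore
$$|\mathbb E\,\hat\mu_t(\xi)\hat\mu_t(\xi')-\hat h_t(\xi)\hat h_t(\xi')|\lesssim1/N\qquad(\xi,\xi'\in B_R). \tag{4.7}$$

Let $\Psi$ be tame with exponent $c$. Replacing it by $\chi_L\Psi$ causes a negligible error. The Fourier transform of $\chi_L\Psi$ is bounded by $C_jL^{2d+2c(j+1)}\langle\zeta\rangle^{-j}$ for every $j$. Its $L^1$ norm is $\lesssim1$, and its $L^1$ norm outside the ball of radius $R=L^{2c+1}$ is negligible. Integrating (4.7), with this $R$, proves (4.6). ∎

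## 5. A variance bound proportional to the density

Let $g_t$ be a Boltzmann solution, possibly depending on $N$, whose initial moments are all bounded uniformly in $N$. Then
$$h_t=g_t*\gamma_\tau\qquad\text{and}\qquad k_t=g_t*\gamma_{2\tau}$$
are also solutions. Let $X_t$ be Kac's process started from $h_0^{\otimes N}$, with empirical measure $\mu_t$. The pair $(\mu_t,h_t)$ is well prepared. Put $\rho_t=\mu_t*\gamma_\tau$.

**Proposition 7.** *Uniformly in $y\in\mathbb R^d$ and $t\le L$,*
$$\mathbb E\,(\rho_t(y)-k_t(y))^2\lesssim\kappa\,(k_t(y)+\kappa).$$

*Proof.* Let $\phi$ be $\gamma_\tau(y-\cdot)$ with the frequencies $|\xi|>L$ removed. The removed part is negligible in $C^1$. So it suffices to estimate $\mathbb E\langle\nu_t,\phi\rangle^2$. Also, since $\gamma_\tau^2+|\nabla\gamma_\tau|^2\lesssim\gamma_\tau$,
$$\int(\phi^2+|\nabla\phi|^2)\,h_t\lesssim k_t(y)+1/N. \tag{5.1}$$
If $\kappa=N^{-1/2}$, Proposition 6 gives the result. From now on assume $b\ge b_0$.

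**Step 1: a variance identity.** Put $u_s=\phi_s-\langle h_s,\phi_s\rangle$ and $\mathcal V(s)=\int u_s^2h_s$. Then $|u_s|\lesssim\langle v\rangle^2$ and $|\nabla u_s|\lesssim\langle v\rangle$. The function $\Theta_s$ is unchanged when constants are added to $\phi_s$, so it is tame by Lemmas 4 and 5. From (4.3), (4.5) and Proposition 6,
$$\mathbb E\langle\nu_t,\phi\rangle^2\lesssim\frac\Sigma N+\frac1{N^2},\qquad\Sigma=\mathcal V(0)+\frac12\int_0^t\langle h_s^{\otimes2},\Theta_s\rangle\,ds. \tag{5.2}$$

Let $\mathcal U_s=u_s(v)+u_s(w)$. The equations for $h_s$ and $\phi_s$ give
$$\begin{aligned}\mathcal V'(s)&=\tfrac12\big\langle h_s^{\otimes2},A(u_s^2(v)+u_s^2(w))\big\rangle-\langle h_s^{\otimes2},\mathcal U_sA\,\mathcal U_s\rangle\\&=\tfrac12\langle h_s^{\otimes2},\Theta_s\rangle-\langle h_s^{\otimes2},A(u_s\otimes u_s)\rangle .\end{aligned}$$
By symmetry of $A$,
$$\Sigma=\mathcal V(t)+\int_0^t\langle Ah_s^{\otimes2},u_s\otimes u_s\rangle\,ds. \tag{5.3}$$

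**Step 2: comparison with the spherical average.** We claim that
$$h_s^{\otimes2}+|Ah_s^{\otimes2}|\le K\,\Pi h_s^{\otimes2}+E_s, \tag{5.4}$$
where $K\lesssim1$, $E_s\ge0$, and $\int\langle z\rangle^4E_s$ is negligible.

For $z,z_0\in\mathbb R^{2d}$, let $\mathcal G_{z_0}(z)=\gamma_\tau^{\otimes2}(z-z_0)$. On the collision sphere through $z$, this function is a constant times $e^{a\cdot\sigma}$, with $|a|\le L|z||z_0|$. Integrating over a cap of radius $(1+|a|)^{-1}$ gives
$$\int e^{a\cdot\sigma}d\sigma\ge c(1+|a|)^{1-d}e^{|a|}.$$
Together with (3.1), this yields
$$\mathcal G_{z_0}+|A\mathcal G_{z_0}|\le C(1+L|z||z_0|)^{d+1}\,\Pi\mathcal G_{z_0}.$$
Integrate against $g_s^{\otimes2}(dz_0)$, and let $E_s$ be the contribution of $\max(|z|,|z_0|)>L$. The operator $\Pi$ is symmetric and fixes functions of $|z|$. Lemma 3 then shows that $\int\langle z\rangle^4E_s$ is negligible, which proves (5.4).

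**Step 3: a Poincaré inequality.** We drop the index $s$. The inequalities in this step hold up to negligible additive errors.

Let $\bar u(v,w)=\int u(v')\,d\sigma$. This function is symmetric in $(v,w)$ and constant on collision spheres. The Poincaré inequality on the sphere with diameter $[v,w]$ gives
$$\mathcal D:=\iint(u(v)-\bar u)^2\,\Pi h^{\otimes2}\le\iint\frac{|v-w|^2}{4(d-1)}|\nabla u(v)|^2\,\Pi h^{\otimes2}\le L^2J^+.$$
By (5.4),
$$\mathcal D_0:=\iint(u(v)-\bar u)^2h^{\otimes2}\le K\mathcal D.$$
Since $\bar u$ is symmetric,
$$\mathcal V=\tfrac12\iint(u(v)-u(w))^2h^{\otimes2}\le2\mathcal D_0,\qquad\iint\bar u^2h^{\otimes2}\le2\mathcal V+2\mathcal D_0\le6\mathcal D_0.$$
Therefore
$$\iint u(v)^2\,\Pi h^{\otimes2}=\mathcal D+\iint\bar u^2h^{\otimes2}\lesssim J^+.$$
Use (5.4) once more, with $2|u(v)u(w)|\le u(v)^2+u(w)^2$. This gives
$$|\langle Ah^{\otimes2},u\otimes u\rangle|\lesssim J^+.$$

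**Conclusion.** Insert the last bound in (5.3), and use (4.2) and (5.1):
$$\Sigma\lesssim\mathcal V(t)+J(t)+1/N\lesssim k_t(y)+1/N.$$
Now (5.2) proves the proposition. ∎

## 6. From fluctuations to entropy

The next lemma adapts the permanent method of Han and Niles-Weed [HN].

**Lemma 8.** *Let $\pi_1,\dots,\pi_N$ be positive probability densities and $\rho=\frac1N\sum\pi_i$. Let $\mathsf P$ be the symmetrization of $\pi_1\otimes\dots\otimes\pi_N$. Then*
$$H(\mathsf P|\rho^{\otimes N})\le1+\log(N+1)\int\max_i\pi_i .$$

*Proof.* The matrix $\mathsf M_{ij}=\frac1N\int\pi_i\pi_j/\rho$ is doubly stochastic and positive semidefinite. Its eigenvalues $\lambda_i$ therefore lie in $[0,1]$. Also $\operatorname{tr}\mathsf M\le\int\max_i\pi_i$.

Let $Z$ be a circular complex Gaussian vector of covariance $\mathsf M$. Wick's formula gives $\operatorname{per}\mathsf M=\mathbb E\prod|Z_i|^2$. Expanding the square and using the arithmetic–geometric mean inequality, we get for $0<x<1$
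$$\int\frac{\mathsf P^2}{\rho^{\otimes N}}=\frac{N^N}{N!}\operatorname{per}\mathsf M\le\frac{\mathbb E|Z|^{2N}}{N!}\le x^{-N}\,\mathbb Ee^{x|Z|^2}=x^{-N}\prod_i(1-x\lambda_i)^{-1}.$$
Now $1-x\lambda_i\ge(1-x)^{\lambda_i}$. With $x=N/(N+1)$, the right side is at most $e(N+1)^{\operatorname{tr}\mathsf M}$. By Jensen's inequality, the entropy is at most the logarithm of the left side. ∎

Keep the notation of Section 5. Let $\omega$ be the probability density proportional to $\langle v\rangle^{-d-1}$, and put
$$\tilde k_t=(1-\kappa)k_t+\kappa\omega .$$
Let $\mathbf G_t$ be the law of Kac's process started from $k_0^{\otimes N}$.

**Proposition 9.** *For $t\le L$, we have $H(\mathbf G_t|\tilde k_t^{\otimes N})\lesssim N\kappa$. Moreover, $\log\tilde k_t$ is tame.*

*Proof.* By commutation with Gaussian convolution, $\mathbf G_t=\operatorname{Law}(X_t)*\gamma_\tau^{\otimes N}$. By symmetry, $\mathbf G_t=\mathbb E\,\mathsf P$, where $\mathsf P$ is built from $\pi_i=\gamma_\tau(\cdot-X_{t,i})$. Each one-particle marginal of $\mathsf P$ is $\rho_t$. Convexity gives
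$$H(\mathbf G_t|\tilde k_t^{\otimes N})\le\mathbb EH(\mathsf P|\rho_t^{\otimes N})+N\,\mathbb EH(\rho_t|\tilde k_t).$$

We have $\int\max_i\pi_i\le C(1+\sqrt L\max_i|X_{t,i}|)^d$ and
$$\mathbb E\max_i|X_{t,i}|^d\le\big(N\,\mathbb E|X_{t,1}|^{d/\beta}\big)^\beta\le CL.$$
By Lemma 8, the first term is $\lesssim1$.

For the second term,
$$H(\rho_t|\tilde k_t)\le\int\frac{(\rho_t-\tilde k_t)^2}{\tilde k_t}\le2\int\frac{(\rho_t-k_t)^2}{\tilde k_t}+C\kappa .$$
On $\{|y|\le L\}$ we have $k_t+\kappa\lesssim\tilde k_t$. By Proposition 7, this region contributes $\lesssim\kappa$ in expectation. On $\{|y|>L\}$ the integrand is at most $CNL^{d/2}\langle y\rangle^{d+1}(\rho_t+k_t)$. Its expected integral is negligible by Lemma 3.

Finally, treating $|x|\le1$ and $|x|>1$ separately gives
$$|\nabla^j\gamma_{2\tau}(x)|\le C_jL^j\gamma_{2\tau}(x)+C_je^{-L/8}.$$
Hence $|\nabla^j\tilde k_t|\le C_jL^j\langle v\rangle^{d+1}\tilde k_t$. Together with $\kappa\omega\le\tilde k_t\le CL^{d/2}$, this shows that $\log\tilde k_t$ is tame. ∎

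## 7. Proof of Theorem C

**Step 1: reverse heat flow.** A regular density is a Schwartz function. Indeed, $U$ varies by $O(1)$ on a ball around $v$ whose radius is a negative power of $\langle v\rangle$, so the finiteness of all moments forces rapid decay.

Choose $j_0$ with $\beta j_0\ge10$, and put
$$g^\circ=\sum_{j<j_0}\frac{(-\tau\Delta)^jf_0}{j!}.$$
Then $\int g^\circ=1$ and
$$g^\circ*\gamma_{2\tau}-f_0=\int_0^\tau e^{s\Delta}\,\frac{\Delta(-s\Delta)^{j_0-1}f_0}{(j_0-1)!}\,ds .$$
Regularity gives $|g^\circ-f_0|\le C\tau\langle v\rangle^mf_0$ for some $m$. The negative part of $g^\circ$ is thus supported in $\{\langle v\rangle^m\ge L/C\}$, and all its moments are negligible.

Set $g_0=g^\circ_+/\int g^\circ_+$, and use this $g_0$ in Sections 5 and 6. Its moments are bounded uniformly in $N$, and
$$\int\langle v\rangle^2|k_0-f_0|\le CN^{-10}. \tag{7.1}$$
Thus $W_2(k_0,f_0)\le CN^{-5}$. Since $I(k_t)\le d/(2\tau)$, facts (F1)–(F3) give
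$$|\operatorname{Ent}k_t-\operatorname{Ent}f_t|\lesssim N^{-5}. \tag{7.2}$$

**Step 2: thickening the sphere.** Write almost every point of $\mathbb R^{dN}$ as $W=(e^\alpha v_i+x)_{i\le N}$, with $V\in\mathcal S^N$ and $(\alpha,x)\in\mathbb R^{1+d}$. In these coordinates
$$dW=c_Ne^{d(N-1)\alpha}\,d\alpha\,dx\,\gamma^N(dV),\qquad S_N(W)=N(x,\,de^{2\alpha}+|x|^2-d).$$
For $f=f_0$ and for $f=\gamma$, Lemma 1 therefore gives
$$c_NZ_N(f)=2dN^{d+1}p_N(0)\asymp N^{(d+1)/2}. \tag{7.3}$$

Let $\eta=N^{-1/2}L^{-1}$. Let $\mathbf F_t$ be the law of $W$ when $V\sim G_t^N$ and $(\alpha,x)$ is independent and uniform on the ball $B_\eta$. Collisions commute with dilations and translations, and their rates are unchanged by them. So $\mathbf F_t$ is the law of a Kac process. Its density is
$$\mathbf F_t(W)=\frac{dG_t^N}{d\gamma^N}(V)\,\frac{e^{-d(N-1)\alpha}\,\mathbf 1_{B_\eta}(\alpha,x)}{c_N|B_\eta|}. \tag{7.4}$$
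Hence $\operatorname{Ent}\mathbf F_t=H(G_t^N|\gamma^N)-\log(c_N|B_\eta|)$. Since $Z_N(\gamma)=(2\pi e)^{-dN/2}$, (7.3) gives
$$H(G_t^N|\gamma^N)-NH(f_t|\gamma)=\operatorname{Ent}\mathbf F_t-N\operatorname{Ent}f_t+O(\log N). \tag{7.5}$$

We need three properties of $\mathbf F_0$.

- **(a)** The process started from $\mathbf F_0$ and the solution $k_t$ form a well prepared pair.
- **(b)** $\|\mathbf F_0\|_\infty\le C^N$.
- **(c)** For some $1\le K\lesssim1$, the mass $\delta=\int(\mathbf F_0-Kk_0^{\otimes N})_+$ is at most $N^{-8}$.

Let $F^N=[f_0^{\otimes N}]$. By (2.1) and Lemma 1, $F^N_m\le Cf_0^{\otimes m}$ for $m\le2N/3$. This bounds all one-particle moments. Splitting a sum into two halves and using Rosenthal's inequality, we also get
$$\Big\|\sum_i\big(\psi(v_i)-\langle f_0,\psi\rangle\big)\Big\|_{L^p(F^N)}\le C_p\sqrt N, \tag{7.6}$$
uniformly over functions $\psi$ obeying a fixed polynomial bound.

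For $\psi$ as in (4.1), Theorem A gives $|\langle F_1^N-f_0,\psi\rangle|\le C/N$. Moreover,
$$\psi(e^\alpha v+x)-\psi(v)=\nabla\psi(v)\cdot(\alpha v+x)+O(\eta^2\langle v\rangle^2).$$
The linear term is $O(\eta\langle v\rangle^2)$ and has mean zero in $(\alpha,x)$. With (7.1) and (7.6), this proves (a). Property (b) follows from (7.3) and (7.4).

For (c), the same two formulas give $\mathbf F_0\le CL^{d+1}e^{\mathcal E}f_0^{\otimes N}$, where
$$\begin{aligned}\mathcal E&=\sum_i[U(e^\alpha v_i+x)-U(v_i)]-d(N-1)\alpha\\&=x\cdot\sum_i\nabla U(v_i)+\alpha\sum_i(v_i\cdot\nabla U(v_i)-d)+d\alpha+O\Big(\eta^2\sum_i\langle v_i\rangle^{m'}\Big)\end{aligned}$$
for some $m'$. By integration by parts, $\nabla U$ and $v\cdot\nabla U-d$ have mean zero under $f_0$. So (7.6) gives $\|\mathcal E\|_{L^p(\mathbf F_0)}\le C_p/L$ for every $p$. The event $\{\mathcal E>1\}$ is therefore negligible under $\mathbf F_0$. Since $\|f_0^{\otimes N}-k_0^{\otimes N}\|_{L^1}\le CN^{-9}$, property (c) follows.

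For the product initial condition, take instead $\mathbf F_0=f_0^{\otimes N}$. Properties (a)–(c) then follow from (7.1), and the analogue of (7.5) is an exact identity.

**Step 3: transferring the entropy bound.** Write
$$\mathbf F_0=(1-\delta)\mathsf P_0+\delta\mathsf P_0',\qquad(1-\delta)\mathsf P_0=\min(\mathbf F_0,Kk_0^{\otimes N}).$$
Evolve both parts by the Kac flow, and put $\mathsf K=\tilde k_t^{\otimes N}$.

The flow preserves order, so $\mathsf P_t\le2K\mathbf G_t$. By Proposition 9,
$$\begin{aligned}H(\mathsf P_t|\mathsf K)&\le\log(2K)+2K\int\mathbf G_t\log_+\frac{\mathbf G_t}{\mathsf K}\\&\le\log(2K)+2K\big(H(\mathbf G_t|\mathsf K)+1\big)\lesssim N\kappa .\end{aligned}$$

The flow also preserves $L^\infty$ bounds and energy. Hence $\delta\mathsf P_t'\le C^N$, and by Cauchy–Schwarz $\delta\int|W|^2\mathsf P_t'\le CN\sqrt\delta$. Since $-\log\mathsf K\le C(N\log N+|W|^2)$,
$$\delta H(\mathsf P_t'|\mathsf K)\le\delta\big(CN\log N+\log(1/\delta)\big)+CN\sqrt\delta\le C.$$
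By convexity,
$$0\le H(\mathbf F_t|\tilde k_t^{\otimes N})\lesssim N\kappa\qquad(t\le L). \tag{7.7}$$

**Step 4: times $t\le L$.** Let $\mathbf F_{t,1}$ be the first marginal of $\mathbf F_t$. Then
$$\operatorname{Ent}\mathbf F_t-N\operatorname{Ent}k_t=H(\mathbf F_t|\tilde k_t^{\otimes N})+N\langle\mathbf F_{t,1}-k_t,\log\tilde k_t\rangle-NH(k_t|\tilde k_t).$$
The first term is bounded by (7.7). The second is $\lesssim1$ in absolute value, by (a), (4.6) and the tameness of $\log\tilde k_t$. For the third, $0\le H(k_t|\tilde k_t)\le-\log(1-\kappa)\le2\kappa$. With (7.2) and (7.5), we obtain
$$|H(G_t^N|\gamma^N)-NH(f_t|\gamma)|\le CL^cN\kappa\qquad(t\le L). \tag{7.8}$$

**Step 5: times $t\ge L$.** By (F2)–(F4), $H(f_t|\gamma)$ decays exponentially in $t$. So $NH(f_t|\gamma)$ is negligible, uniformly in $t\ge L$. Since $\gamma^N$ is invariant,
$$0\le H(G_t^N|\gamma^N)\le H(G_L^N|\gamma^N)\lesssim N\kappa .$$
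The same argument applies in the product case, because $\gamma^{\otimes N}$ is invariant. Thus (7.8) holds for all $t\ge0$. The exponent $c$ does not depend on $\beta$, so we may choose $\beta\le\varepsilon/c$. This proves Theorem C for bounded kernels, uniformly over the truncations $b\wedge j$.

**Step 6: removing the cutoff.** Fix $N$ and $t$, and let $j\to\infty$. The Boltzmann solutions converge weakly with bounded moments, hence in $W_2$. Their entropies converge by (F2) and (F3).

The Kac generators preserve the finite-dimensional spaces of polynomials of bounded degree, and converge on them by (3.1). So the contraction semigroups converge strongly in $L^2$ on each sphere of fixed momentum and energy.

On $\mathcal S^N$, the densities are bounded by the supremum of the initial density, so their entropies converge. In the product case, the densities are bounded by the rapidly decreasing function $W\mapsto\sup_{|W'|=|W|}f_0^{\otimes N}(W')$, and their entropies converge by dominated convergence. Hence (7.8) passes to the limit. ∎
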